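# Curve graphs of non-orientable surfaces: rigidity without injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a non-orientable surface of genus $g$ with $n$ punctures. We prove that if $g+n\ge5$, every graph endomorphism of the curve graph $\mathcal C(N)$ is induced by a homeomorphism, with no injectivity hypothesis. The same holds for morphisms to the curve graph of any surface whose clique number is no larger, and already for morphisms defined on an explicit finite subgraph. The rigid expansions of this subgraph exhaust $\mathcal C(N)$. The range is sharp: if $g+n\le4$, then $\mathcal C(N)$ is a single vertex or has a non-injective endomorphism.

## 1. Introduction

Surfaces are connected and of finite type, and boundary components are treated as punctures. We write $N_{g,n}$ ($g\geq 1$) and $S_{g,n}$ for the non-orientable and orientable surfaces of genus $g$ with $n$ punctures.

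The vertices of the curve graph $\mathcal C(S)$ are the isotopy classes of simple closed curves that bound no disc, once-punctured disc or Möbius band. Two vertices are adjacent if they are distinct and have disjoint representatives. A *morphism* of graphs sends adjacent vertices to adjacent vertices. We identify sets of vertices with induced subgraphs, and write $\omega(S)$ for the clique number of $\mathcal C(S)$.

A finite set $B$ of vertices *determines* $v$ if $v$ is the only vertex adjacent to every element of $B$. The *rigid expansions* of a finite set $F=F^0$ are obtained by letting $F^{r+1}$ consist of $F^r$ and all vertices determined by subsets of $F^r$ [AL, H1]. We call $F$ a *seed* if $\bigcup_rF^r$ is the whole graph.

### Previous results

For orientable surfaces with $3g+n-3\ge2$, every endomorphism of the curve graph is an automorphism, by work of Hernández Hernández [H2, H3] and Irmak [I3]. For $N=N_{g,n}$, the known results assume some form of injectivity.

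* Automorphisms of $\mathcal C(N)$ are induced by homeomorphisms if $g+n\ge5$ (Atalan–Korkmaz [AK]). So are injective endomorphisms if $g+n\ne4$ (Irmak [I1]).
* If $g+n\neq4$, there is a finite subgraph whose locally injective maps to $\mathcal C(N)$ are all induced by homeomorphisms (Ilbira–Korkmaz [IK]). If $g+n\ge5$, such subgraphs exhaust $\mathcal C(N)$ (Irmak [I2]).
* If $n=0$ and $g\ge6$, then Irmak's finite rigid set $\mathfrak X$ is a seed, and every endomorphism that is locally injective on $\mathfrak X$ is induced by a homeomorphism (Hernández Hernández–Hidber [HH]).

### New results

**Theorem A.** *Let $N=N_{g,n}$ with $g+n\ge5$. Let $S$ be any surface, orientable or not, with $\omega(S)\le\omega(N)=2g+n-3$. Then every morphism $\mathcal C(N)\to\mathcal C(S)$ is induced by a homeomorphism $N\to S$. In particular, every endomorphism of $\mathcal C(N)$ is induced by a homeomorphism.*

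**Theorem B.** *For the same $N$ there are explicit sets $Y\subset X\subset\mathcal C(N)$, with $|Y|\le4g+n+2$ and $|X|\le g(g+n)^5$, such that:*

1. *$Y$, and hence $X$, is a seed.*
2. *For every $r\ge0$ and every $S$ with $\omega(S)\le\omega(N)$, every morphism $X^r\to\mathcal C(S)$ is induced by a homeomorphism $N\to S$.*

**Theorem C.** *If $g+n\le4$, then $\mathcal C(N_{g,n})$ has a non-injective endomorphism, except for $(g,n)=(1,0),(1,1)$, where it is a single vertex.*

Theorem A removes the injectivity hypothesis from the main theorem of [HH]. It also extends that theorem to $N_{5,0}$, to punctured surfaces, and to other targets. Theorem B extends the seed theorem of [HH] to all $g+n\geq5$, and exhausts $\mathcal C(N)$ by finite sets that are rigid under all morphisms.

Theorem C shows that the range of Theorem A is optimal. The bound on $\omega(S)$ is also optimal. Indeed, puncturing a hyperbolic $N$ at a point lying on no simple closed geodesic gives a morphism to $\mathcal C(N_{g,n+1})$, whose clique number is $\omega(N)+1$.

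The proofs use none of the rigidity theorems above, but they borrow several ideas. The polygon model follows [IK, I2]. The use of pentagons goes back to Korkmaz and Luo [K, L]. Proving that a set is a seed by testing generators of the mapping class group is the method of [H1, HH].

## 2. Preliminaries

Until Section 5, $N=N_{g,n}$ and $m=g+n\ge5$. Curves are taken in minimal position, for instance as geodesics, and $i(\cdot,\cdot)$ is the geometric intersection number.

### 2.1. Cliques and closed sets

Let $\operatorname{lk}B$ be the set of vertices adjacent to every element of $B$. For a clique $\sigma$, put $\operatorname{st}\sigma=\sigma\cup\operatorname{lk}\sigma$. Thus $\operatorname{st}\emptyset$ is the whole graph.

Suppose $\chi(S)<0$. Then $\operatorname{lk}\sigma$ is the join of the curve graphs of the components of $S\setminus\sigma$, and the maximal cliques are the pants decompositions. A pants decomposition of $N_{g,n}$ with $u$ one-sided and $v$ two-sided curves satisfies $u+2v+n=3(g+n-2)$ and $u\le g$. Hence $u+v\le2g+n-3$, with equality exactly when $u=g$. The complement of $g$ disjoint one-sided curves is planar. Therefore:

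**(2.1)** In a non-orientable surface of genus $g$ and negative Euler characteristic, a clique of maximum size contains exactly $g$ one-sided curves, and its two-sided curves are separating.

Call a set of vertices *closed* if it contains every vertex determined by one of its finite subsets. Let $\operatorname{cl}F$ be the smallest closed set containing $F$. For finite $F$ this is $\bigcup_r F^r$. If $K$ is closed and contains a clique $\sigma$, then $K\cap\operatorname{lk}\sigma$ is closed in the graph $\operatorname{lk}\sigma$. The following observation from [H2] is immediate from the definitions.

**(2.2)** Suppose $B$ determines $v$. If a morphism $B\cup\{v\}\to\mathcal C(S)$ agrees on $B$ with a homeomorphism $N\to S$, it also agrees with it at $v$.

We use the following known facts.

**(F1)** [Sc] The graph $\mathcal C(N_{1,2})$ consists of two one-sided curves, which meet once. The graph $\mathcal C(N_{2,1})$ is a bi-infinite line of one-sided curves together with an isolated vertex. The graph $\mathcal C(N_{2,0})$ is an edge together with an isolated vertex.

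**(F2)** [L, Lemma 4.2] Non-consecutive vertices of an embedded 5-cycle in the triangle-free graph $\mathcal C(S_{0,5})$ have intersection number 2.

**(F3)** [L, §3.2 and Lemma 2.1] Curves in $S_{0,4}$ and $S_{1,1}$ are classified by their slopes in $\mathbb{QP}^1$, and any two distinct curves fill the surface. An orientation of the surface gives the slopes a cyclic order, which reverses with the orientation. If two curves in $S_{0,4}$ meet twice, exactly two curves meet both of them twice. The hyperelliptic quotient, with its branch points removed, induces an isomorphism $\mathcal C(S_{1,2})\cong\mathcal C(S_{0,5})$.

### 2.2. Cut systems and flips

A *cut system* is a clique $A$ of $g$ one-sided curves. Collapse each of them to a point and fill in the punctures. This gives a sphere $\Sigma_A$ with $m$ marked points, and $\operatorname{lk}A=\mathcal C(\Sigma_A)$. We use the same letter for a curve of $A$ and its marked point.

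One recovers $N$ by blowing up the points of $A$ and deleting the other marked points. A smooth circle or path through blown-up points has a proper *transform*, which crosses each corresponding curve of $A$ once. Two circles that cross transversally at a blown-up point have transforms that are disjoint there. After an isotopy, a homeomorphism of marked spheres that matches the blown-up points lifts to the blow-ups.

An *arc* is an embedded arc that joins two distinct marked points and contains no others. Let $c(\delta)$ be the boundary of a disc neighbourhood of the arc $\delta$.

Suppose $\delta$ joins $a\in A$ to $q$. Blowing up $a$ and deleting $q$ turns this disc into $N_{1,2}$. The curve in it other than $a$ is the *flip* $a^\delta$ of $a$ along $\delta$, or *across* $q$. It is obtained by pushing $a$ across $q$ along $\delta$. Equivalently, it is the transform of any circle in the disc that passes through $a$ and encloses $q$.

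Replacing $a$ by $a^\delta$ gives a new cut system, which we call a flip of $A$. This relation is symmetric. Since $c(\delta)$ is a boundary component of a neighbourhood of $a\cup a^\delta$, we have:

**(2.3)** A curve of $\operatorname{lk}A$ that is disjoint from $c(\delta)$ or from $a^\delta$ can be isotoped off $\delta$.

We also need:

**(2.4)** Two cut systems that become isotopic when the punctures of $N$ are filled in are joined by a sequence of flips.

To see this, regard the isotopy as a motion of the punctures with the cut system held fixed. Perturb the motion so that the punctures cross the cut system transversally and one at a time. Each crossing is a flip.

### 2.3. Polygons

A *polygon* $J\subset\Sigma_A$ is an embedded circle through all the marked points $p_1,\dots,p_m$, indexed cyclically. Its *sides* are the arcs $s_i=[p_i,p_{i+1}]$. Label the two complementary discs $+$ and $-$, and let $d_i^\pm$ be the arc from $p_{i-1}$ to $p_{i+1}$ in the disc $\pm$. Put
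$$x_i=c(s_i),\qquad z_i^\pm=c(d_i^\pm).$$
The reflection in $J$ fixes each $x_i$ and exchanges $z_i^+$ with $z_i^-$. Every embedded path made of arcs extends to a polygon.

Suppose $A=\{p_1,\dots,p_g\}$. For $i<g$, the curve $x_i$ bounds a one-holed Klein bottle $R_i$ containing $p_i$ and $p_{i+1}$. If $g\geq4$, let $\Gamma$ be the circle formed by $s_1,s_2,s_3$ and an arc from $p_4$ to $p_1$ in the disc $+$. Let $\beta$ be its transform.

**(F4)** (Lickorish, Chillingworth; see [Sz, Theorem 3.1 and the preceding paragraph].) For $g\ge2$, the mapping class group $\operatorname{Mod}(N_{g,0})$ is generated by Dehn twists and a crosscap slide, each supported in some $R_i$, together with the Dehn twist about $\beta$ if $g\ge4$.

### 2.4. The projective plane at a crosscap

Fix $(A,J)$ and $a\in A$. Put $\sigma=A\setminus\{a\}$ and $k=m-1\ge4$. Blowing up only $a$ gives a projective plane $P$ with $k$ marked points, and $\operatorname{lk}\sigma=\mathcal C(P)$.

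The transform $L\subset P$ of $J$ is a one-sided circle that passes through all $k$ marked points and crosses $a$ once. We may regard $a$ and $L$ as projective lines. Denote the marked points along $L$ by $q_i$, for $i\in\mathbb Z/k$, and put
$$t_i=[q_i,q_{i+1}]\subset L,\qquad y_i=c(t_i).$$
Choose the indices so that $a$ crosses $t_0$. Fix a point of $a\setminus L$, and let $b_i$ be a line through it that crosses $L$ in the interior of $t_i$, with $b_0=a$. Then:

* $A_i=\sigma\cup\{b_i\}$ is a cut system, and $A_{i-1}$ and $A_i$ differ by a flip across $q_i$.
* $b_1$ and $b_{-1}$ are the flips of $a$ along the two sides of $J$ at $a$.
* $b_i$ is adjacent to $y_j$ for $j\neq i$.
* $L$ projects to a polygon $J_i\subset\Sigma_{A_i}$, whose sides are the $t_j$ with $j\ne i$ and the two halves of $t_i$. Also $(A_0,J_0)=(A,J)$.

### 2.5. The sets $Y$ and $X$

Fix $(A,J)$ and define
$$Y=A\cup\{x_1,\dots,x_m,z_1^+,z_1^-\}\cup\{a^s: a\in A,\ s\text{ a side of }J\text{ ending at }a\}.$$
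Thus $|Y|\le 3g+m+2$. In the closed case, $Y$ is contained in the set $\mathfrak X$ of [HH].

Let $X(A,J)$ consist of $A$ and all curves of $\Sigma_A$ that cross $J$ at most four times and cross each side at most once. Those that cross $J$ twice are called *interval curves*. Each set of four sides is crossed by exactly two of the remaining curves, and the reflection in $J$ exchanges these two. Using §2.4 for each $a\in A$, put
$$X=\bigcup_{a\in A}\ \bigcup_{i\in\mathbb Z/k}X(A_i,J_i).$$
Then $Y\subset X$ and $|X|\le g(m-1)\left(g+\binom m2+2\binom m4\right)\le gm^5$.

## 3. The set $Y$ is a seed

In the first lemma we also allow $g=0$, so that $N$ is a punctured sphere and $A=\emptyset$. That case is a variant of the seed theorem for spheres in [H3].

**Lemma 3.1.** *Let $K$ be closed and contain $A$. Call an arc $\delta$ of $\Sigma_A$ visible if $K$ contains $c(\delta)$ or a flip along $\delta$.*

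*(a) Suppose $m-3$ visible arcs form an embedded path. If $\eta$ joins the two remaining marked points in the complement of the path, then $c(\eta)\in K$.*

*(b) If all sides of $J$ and the arc $d_i^\epsilon$ are visible, then $z_{i+1}^{-\epsilon}\in K$.*

*(c) If all sides of $J$ and, for some $i$, both $d_i^+$ and $d_i^-$ are visible, then $\operatorname{st}A\subset K$.*

*Proof.* (a) Take $A$ together with one curve witnessing the visibility of each arc of the path. The curve $c(\eta)$ is adjacent to all of these. By (2.3), any common neighbour lies in the complement of the path. This is a disc with two marked points, so that neighbour is $c(\eta)$.

(b) Apply (a) to the path $s_{i+3},\dots,s_{i-2},d_i^\epsilon$.

(c) By (a) and (b), $K$ contains the set $E$ of all $x_j$ and $z_j^\pm$. It suffices to show that $E$ is a seed of $\mathcal C(\Sigma_A)$, so we may assume $g=0$.

Put $E_j=\{x_1,\dots,x_m,z_j^+,z_j^-\}$. By (b), $\operatorname{cl}E_j=\operatorname{cl}E$ for every $j$. Let $\theta$ be either half-twist about $s_1$. It sends $x_m$ to one of $z_1^\pm$ and $x_2$ to one of $z_2^\pm$. It fixes the other $x_j$, and it fixes $z_4^\pm$ because $m\ge5$. Thus $\theta E_4\subset E$, and so $\theta(\operatorname{cl}E)\subset\operatorname{cl}E$.

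The same holds for the half-twists about every side. These generate the orientation-preserving mapping class group, which is transitive on arcs. So $\operatorname{cl}E$ contains every $c(\delta)$.

Any other curve has at least three marked points on each side. Join the points on each side by a path of arcs. The complement of the two paths is an annulus, so the curves $c(\delta)$ of these arcs determine the given curve. ∎

**Lemma 3.2.** *Use the notation of §2.4. Let $K$ be closed and contain $\operatorname{st}A$. If $K$ contains $y_0$, or contains both $b_1$ and $b_{-1}$, then $\operatorname{st}\sigma\subset K$.*

*Proof.* We work in $\operatorname{lk}\sigma=\mathcal C(P)$, so we may assume $g=1$.

The lines $b_{\pm1}$ cut $P$ into two discs. One contains $q_0,q_1$ and has boundary $y_0$. The other contains $q_2,\dots,q_{k-1}$. Let $Q\subset\operatorname{lk}a$ consist of the nested interval curves of $J$ surrounding $q_2,\dots,q_j$, for $3\le j\le k-1$. No curve in the second disc is adjacent to all of $Q$. Hence
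$$Q\cup\{b_1,b_{-1}\}\text{ determines }y_0.\tag{3.1}$$
So $y_0\in K$ in both cases. Next, the complement of the path $\bigcup_{j\ne i}t_j$ is an unmarked Möbius band with core $b_i$. Hence
$$\{y_j:j\ne i\}\text{ determines }b_i.\tag{3.2}$$

Put $K_i=\operatorname{cl}(\operatorname{st}b_i\cup\{y_i\})$. We must show that $K_0=\mathcal C(P)$. The set $K_0$ contains every $y_j$, and so every $b_j$ by (3.2).

We apply Lemma 3.1 to $K_0$ and $(A_1,J_1)$. The sides $t_2,\dots,t_k$ are visible. Applying part (a) to this path with its first or last arc removed shows that the other two sides are visible. The two diagonals from $q_2$ to $q_4$ lie in a neighbourhood of $t_2\cup t_3$. This misses $b_0$ because $k\geq4$, so these diagonals are visible too. Part (c) gives $\operatorname{st}b_1\subset K_0$, and hence $K_1\subset K_0$. By cyclic symmetry all the $K_i$ are equal.

Let $G$ be the stabilizer of $K_0$ in $\operatorname{Mod}(P)$. It contains a rotation that shifts all indices by one. It also contains the half-twist about each $t_j$, since this fixes $b_{j+2}$ and $y_{j+2}$. The half-twists about $t_1,\dots,t_{k-1}$ generate the braid group of the disc $P\setminus a$, which is transitive on the flips of $a$. So the orbit $Ga$ contains all flips of $a$, and is therefore closed under flips.

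All one-sided curves in the unmarked projective plane are isotopic. By (2.4), $Ga$ therefore contains every one-sided curve of $P$, and $K_0$ contains their stars. Finally, every two-sided curve of $P$ bounds a disc with marked points, so it misses a one-sided curve. ∎

For a cut system $A$, define
$$K_A=\operatorname{cl}\bigcup_{a\in A}\operatorname{st}(A\setminus\{a\}).$$
Lemmas 3.1(c) and 3.2 give
$$K_A\subset\operatorname{cl}Y.\tag{3.3}$$

**Lemma 3.3.** *If $A'$ is a flip of $A$, then $K_{A'}=K_A$.*

*Proof.* Write $A=\sigma\cup\{a\}$ and $A'=\sigma\cup\{a'\}$. By symmetry it suffices to prove $K_{A'}\subset K_A$. We know that $\operatorname{st}\sigma\subset K_A$.

Fix $e\in\sigma$. Call a one-sided curve $b\in\operatorname{lk}\sigma$ *admissible* if $\operatorname{st}((\sigma\setminus\{e\})\cup\{b\})\subset K_A$. The curve $a$ is admissible, and we must show that $a'$ is.

Suppose $b$ is admissible and $b^\delta$ is a flip across a marked point other than $e$. Outside the disc around $\delta$ there are $m-2\ge3$ marked points, including $e$. Choose there a path of two arcs with middle point $e$. Blowing up $e$ turns the path into an arc $t$.

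The curve $c(t)$ is disjoint from $\sigma\setminus\{e\}$, from $b$ and from $b^\delta$. Since $b$ is admissible, $c(t)\in K_A$. Extend the path to a polygon for the cut system $\sigma\cup\{b^\delta\}$. Then $c(t)$ is the curve $y_0$ for this polygon and the crosscap $e$. Moreover $\operatorname{st}(\sigma\cup\{b^\delta\})\subset\operatorname{st}\sigma\subset K_A$. By Lemma 3.2, $b^\delta$ is admissible.

It remains to treat the case where $a'$ is a flip across $e$. Choose $J$ so that $a'=b_1$ and $e=q_1$. The sequence $b_0,b_{-1},\dots,b_{1-k}=b_1$ reaches $a'$ by flips across $q_k,\dots,q_2$, none of which is $e$. ∎

**Proposition 3.4.** $K_A=\mathcal C(N)$.

Together with (3.3), this proves Theorem B(1).

*Proof.* We induct on $g$, keeping $m$ fixed. For $g=1$ the statement holds by definition. Let $g\ge2$ and $K=K_A$. Call a one-sided curve $b$ *good* if $\operatorname{st}b\subset K$. The induction hypothesis, applied to $N\setminus a\cong N_{g-1,n+1}$, shows that every $a\in A$ is good. By Lemma 3.3, every flip $a^\delta$ is good too.

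**Step 1: the generators other than the twist about $\beta$.** Choose $J$ with $A=\{p_1,\dots,p_g\}$, and let $G$ be the stabilizer of $K$ in $\operatorname{Mod}(N)$. We have $fK_A=K_{fA}$ for every mapping class $f$. So $f\in G$ whenever $fA$ is joined to $A$ by flips.

By (2.4), $G$ contains the kernel of $\operatorname{Mod}(N)\to\operatorname{Mod}(N_{g,0})$. It also contains every class supported in some $R_i$. Indeed, the cut systems of $R_i$ are the edges of the line in (F1), and consecutive edges differ by a flip. By (F4), to prove $G=\operatorname{Mod}(N)$ it remains to treat the twist $\tau$ about $\beta$ when $g\ge4$.

**Step 2: the twist $\tau$.** Call the side of $\Gamma$ without marked points its *inside*. There is a reflection of $\Sigma_A$ that preserves $\Gamma$, exchanges $p_1$ with $p_4$ and $p_2$ with $p_3$, and fixes the other marked points. Its lift preserves $A$, so it lies in $G$. The lift preserves $\beta$ and reverses the local orientation at a fixed point of $\beta$, so it conjugates $\tau$ to $\tau^{-1}$. It therefore suffices to prove $K\subset\tau^\epsilon K$ for one sign $\epsilon$.

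Suppose a one-sided curve $b$ meets $\beta$ once, and let $M$ be a Möbius neighbourhood of $b$. The curves $\tau^{\pm1}b$ are the two resolutions of the crossing. Each follows $\beta$ outside $M$ and then one of the two arcs of $\partial M\setminus\beta$. In particular both are disjoint from $b$. So if $b$ is good, then
$$b\in\operatorname{st}(\tau b)\subset\tau K.\tag{3.4}$$

*Case $g=4$.* By (3.4), $A\subset\tau K$. Let $\delta$ be an arc from $p_i$, with $i\le4$, that is either a side contained in $\Gamma$ or meets $\Gamma$ only at $p_i$. Then $p_i^\delta$ is the transform of a circle that crosses $\Gamma$ transversally at $p_i$ and at one unmarked point. It meets $\beta$ once, so it lies in $\tau K$ by (3.4).

This covers all the flips in $Y$. It also shows that $s_m,s_1,\dots,s_4,d_1^-,d_4^-$ are visible for $\tau K$. The remaining sides miss $\Gamma$, so their curves $x_j\in K$ are fixed by $\tau$, and these sides are visible too. Starting from $d_1^-$, Lemma 3.1(b) shows that $d_2^+,d_3^-,d_4^+$ are visible. Lemma 3.1(c) now gives $\operatorname{st}A\subset\tau K$. Hence $Y\subset\tau K$, and $K\subset\tau K$ by (3.3).

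*Case $g\ge5$.* The good curve $a=p_5$ is fixed by $\tau$. So both $\tau K$ and $\tau^{-1}K$ contain $\operatorname{st}a$. This set contains $\operatorname{st}A$, and it contains $\operatorname{st}(A\setminus\{e\})$ for every $e\in A\setminus\{a\}$.

Choose arcs $\delta_1,\delta_2,\delta_3$ from $a$ to $p_1,p_2,p_3$, with disjoint interiors lying outside $\Gamma$. By the description above, $\tau^{\pm1}p_i$ are the transforms of the two circles obtained by pushing $\Gamma$ off $p_i$. Let $\tau^{\epsilon_i}p_i$ be the one pushed to the inside. It misses a neighbourhood of $\delta_i$, so
$$a^{\delta_i}\in\operatorname{st}(\tau^{\epsilon_i}p_i)\subset\tau^{\epsilon_i}K.$$
Two of the three signs have a common value $\epsilon$. The two corresponding arcs are consecutive sides of some polygon. Lemma 3.2 gives $\operatorname{st}(A\setminus\{a\})\subset\tau^\epsilon K$. Hence $K\subset\tau^\epsilon K$.

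**Step 3: all curves.** We now know that $K$ is invariant under $\operatorname{Mod}(N)$. So it contains the star of every member of every cut system. In particular it contains:

* all one-sided curves with non-orientable complement;
* all curves bounding a punctured disc;
* all two-sided non-separating curves with non-orientable complement. These exist only for $g\ge3$, and they form one orbit, with a representative in $R_1$ that misses $p_3$.

Let $c$ be non-separating with $U=N\setminus c$ orientable. If $U$ has positive genus, a non-separating curve of $U$ is of the third kind. Otherwise $g=2$ and $n\ge3$, and $U$ contains a curve of the second kind. In either case, this curve and its image under a suitable product of Dehn twists in $U$ fill $U$. Both lie in $K$, and together they determine $c$. So $K$ contains all non-separating curves.

Finally, let $c$ be separating. If one side is planar, $c$ is of the second kind. Otherwise each side is filled by finitely many non-separating curves, and these determine $c$. ∎

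## 4. Rigidity of $X$

### 4.1. Five-holed spheres

**Lemma 4.1.** *On a sphere with $m\ge5$ marked points, let $\delta_j$, $j\in\mathbb Z/m$, be arcs. Suppose that consecutive curves $c(\delta_j)$ meet twice and that non-consecutive ones are adjacent. Then, after isotopy, the $\delta_j$ are the successive sides of a polygon.*

*Proof.* Two curves that meet twice cut the sphere into four bigons, each containing a marked point. So consecutive arcs share exactly one endpoint and can be made otherwise disjoint. Non-consecutive arcs have disjoint disc neighbourhoods, because $m\ge5$. Geodesic representatives satisfy all these conditions simultaneously. Since $\delta_{j-1}$ and $\delta_{j+1}$ are disjoint, they meet different ends of $\delta_j$. So the union is an embedded circle through $m$ marked points. ∎

For a five-holed sphere $W$ with a polygon, let $\Pi(W)$ be the set of its fifteen curves $x_i,z_i^\pm$.

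**Lemma 4.2.** *Every morphism $\psi:\Pi(W)\to\mathcal C(W)$ is induced by a homeomorphism. If $\psi$ fixes every $x_i$, it is induced by the identity or by the reflection in the polygon.*

*Proof.* Since $\mathcal C(W)$ has no triangles, $\psi$ is injective on every 5-cycle. The $x_i$ form a 5-cycle, and every curve of $W$ has the form $c(\delta)$. By (F2) and Lemma 4.1, after composing with a homeomorphism we may assume that $\psi$ fixes every $x_i$.

For each $i$ and $\epsilon$ there is a 5-cycle
$$z_i^\epsilon,\quad z_{i+1}^{-\epsilon},\quad x_{i+3},\quad x_i,\quad x_{i+2}.$$
By (F2), both $\psi z_i^\epsilon$ and $\psi z_{i+1}^{-\epsilon}$ meet $x_i$ twice. Thus $\psi z_i^\epsilon$ lies in the four-holed sphere cut off by $x_{i+2}$, and it meets both $x_{i-1}$ and $x_i$ twice. By (F3), $\psi z_i^\epsilon=z_i^{f(i,\epsilon)}$ for some sign $f(i,\epsilon)$.

The curves $z_i^\eta$ and $z_{i+1}^\eta$ intersect for either sign $\eta$. Hence $f(i+1,-\epsilon)=-f(i,\epsilon)$. So $\epsilon f(i,\epsilon)$ is invariant under $(i,\epsilon)\mapsto(i+1,-\epsilon)$. This permutation is a single 10-cycle, so $\epsilon f(i,\epsilon)$ is constant. ∎

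Now consider any cut system and polygon $(A,J)$ in $N$. A set $T$ of five sides divides the marked points into five consecutive blocks. Removing a disc neighbourhood of each block leaves a five-holed sphere $W_T$ with an induced polygon. The set $\Pi(W_T)\subset X(A,J)$ consists of five interval curves and, for each four-element subset of $T$, the two curves crossing those sides.

Let $\kappa_T$ consist of $A$ and, for each block of $\ell$ points, the interval curves around its first $2,\dots,\ell$ points. Then $\kappa_T\subset X(A,J)$ is a clique, and
$$|\kappa_T|=g+m-5=\omega(N)-2,\qquad\operatorname{lk}\kappa_T=\mathcal C(W_T).$$

For the rest of this section, fix a morphism $\varphi:X\to\mathcal C(S)$ with $\omega(S)\le\omega(N)$. Morphisms are injective on cliques, and $X$ contains a clique of size $\omega(N)$. So $\omega(S)=\omega(N)\geq3$, and in particular $\chi(S)<0$.

**Lemma 4.3.** *Let $W=W_T$ come from any of the pairs $(A_i,J_i)$ used to define $X$. There is a component $W'$ of $S\setminus\varphi\kappa_T$ such that one of the following holds.*

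1. *$W'\cong S_{0,5}$, and $\varphi|_{\Pi(W)}$ is induced by a homeomorphism $W\to W'$.*
2. *$S$ is orientable, $W'\cong S_{1,2}$, and $\varphi|_{\Pi(W)}$ is induced by a homeomorphism from $W$ to the hyperelliptic quotient of $W'$.*

*In either case, each orientation of $W'$ gives an orientation of $W$ with the following property. Any three distinct curves of $\Pi(W)$ in a four-holed sphere map to three distinct curves in a four-holed sphere or one-holed torus, with the same cyclic order.*

*Proof.* The link of $\varphi\kappa_T$ has no triangles. It receives a morphism from a 5-cycle, so it is not bipartite. A triangle-free join of two non-empty graphs is bipartite. So the link is $\mathcal C(W')$ for a single component $W'$, with $\omega(W')=2$. If $S$ is orientable, then $W'$ is $S_{0,5}$ or $S_{1,2}$.

Suppose $S$ is non-orientable. By (2.1), all edges of the link contain the same number of one-sided curves. If this number were one, the link would be bipartite. If it were two, then $W'\cong N_{2,1}$, and the link would be bipartite by (F1). So it is zero. By (2.1) again, $W'$ is cut into pairs of pants by two separating curves, and $W'\cong S_{0,5}$.

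Alternatives 1 and 2 now follow from Lemma 4.2 and (F3). Orient $W$ by pulling back the orientation of $W'$ or of its quotient. The last assertion is clear in case 1.

In case 2, a four-holed sphere in the quotient comes from a one-holed torus or a four-holed sphere in $W'$. The involution acts on the former as $-1$ on a flat torus, and on the latter as a half-period translation of a flat pillowcase. In both cases the quotient map is an orientation-preserving local isometry away from the branch points. So it preserves the cyclic order of slopes. ∎

### 4.2. An orientation obstruction

The next lemma takes the place of the injectivity hypothesis.

**Lemma 4.4.** *Fix $a\in A$ and use the notation of §2.4. The union of the curves $\varphi y_i$, $i\in\mathbb Z/k$, is connected and has no orientable neighbourhood in $S$.*

*Proof.* Let $F_i\subset P$ be a disc neighbourhood of $t_{i-1}\cup t_i$, regarded as a four-holed sphere. Let $W_i$ be a disc neighbourhood of $t_{i-1}\cup t_i\cup t_{i+1}$, regarded as a five-holed sphere containing $F_i$ and $F_{i+1}$. Then $W_i$ is one of the surfaces $W_T$ for $(A_{i+2},J_{i+2})$: four of the blocks are the single points $q_{i-1},\dots,q_{i+2}$.

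Choose a curve $w_i\subset F_i$ that meets each of $y_{i-1}$ and $y_i$ twice. The triple $(y_{i-1},y_i,w_i)$ lies in both $\Pi(W_{i-1})$ and $\Pi(W_i)$. By Lemma 4.3, its image consists of three distinct curves in a four-holed sphere or one-holed torus $F_i'$. The curves $\varphi y_{i-1}$ and $\varphi y_i$ therefore intersect and fill $F_i'$. This proves connectedness. It also shows that $F_i'$ is the same whether it is obtained from $W_{i-1}$ or from $W_i$.

Suppose that a neighbourhood of $\bigcup_i\varphi y_i$ is oriented. Orient $F_i'$ and $W_i'$ to agree with this orientation along $\varphi y_i$. Since $\varphi y_{i-1}\cup\varphi y_i\cup\varphi y_{i+1}$ is connected, both inclusions $F_i',F_{i+1}'\subset W_i'$ preserve orientation.

Orient $F_i$ so that $(y_{i-1},y_i,w_i)$ has the same cyclic order as its image. By Lemma 4.3, a single orientation of $W_i$ induces the chosen orientations of both $F_i$ and $F_{i+1}$. So these two orientations agree along $t_i$, for every $i$. This orients a neighbourhood of the one-sided circle $L$, a contradiction. ∎

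In particular $S$ is non-orientable, and case 1 of Lemma 4.3 always holds. Thus $\varphi$ preserves intersection numbers within each $\Pi(W_T)$, and it sends the curves of $\Pi(W_T)$ to two-sided curves.

### 4.3. Proof of Theorems B(2) and A

**Step 1: the complement of $A$.** Index $J$ starting from any marked point. For $2\le j\le m-2$, let $e_j$ be the interval curve around $p_1,\dots,p_j$. Then $e_2=x_1$, and
$$\Delta=A\cup\{e_2,\dots,e_{m-2}\}$$
is a clique of maximum size. So is $\varphi\Delta$.

For $2\le j\le m-3$, apply Lemma 4.3 to the blocks
$$\{p_1,\dots,p_{j-1}\},\quad\{p_j\},\quad\{p_{j+1}\},\quad\{p_{j+2}\},\quad\{p_{j+3},\dots,p_m\}.$$
It shows that $\varphi e_j$ and $\varphi e_{j+1}$ are two-sided, and that
$$i(\varphi e_j,\varphi x_j)=i(\varphi x_j,\varphi x_{j+1})=i(\varphi x_{j+1},\varphi e_{j+1})=2.\tag{4.1}$$
Hence all the $\varphi e_j$ lie in one component $U$ of $S\setminus\varphi A$. They form a pants decomposition of $U$, and any other components are pairs of pants. By (2.1), these $m-3$ curves are separating. So $U$ is an $m$-holed sphere, and $\operatorname{lk}\varphi A=\mathcal C(U)$.

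The relations (4.1) with $j\ge3$ connect $\varphi e_3,\dots,\varphi e_{m-2}$ through curves disjoint from $\varphi x_1$. So these all lie on one side of $\varphi x_1$ in $U$, and the other side is a pair of pants. Rotating the indices, we see that every $\varphi x_j$ surrounds two holes of $U$, and that consecutive ones meet twice. Lemma 4.1 gives a homeomorphism $h:N\setminus A\to U$ with $hx_j=\varphi x_j$ for all $j$.

By Lemma 4.3, $\varphi z_1^+$ and $\varphi z_1^-$ are the two curves that lie in the four-holed sphere filled by $\varphi x_m$ and $\varphi x_1$ and meet both of these twice. After composing $h$ with the reflection in $J$ if necessary, we also have $hz_1^\pm=\varphi z_1^\pm$.

**Step 2: the target surface.** Fix $a\in A$ and put $\sigma=A\setminus\{a\}$. By Lemma 4.4, the curves $\varphi y_i$ lie in a non-orientable component of $S\setminus\varphi\sigma$.

Suppose $\varphi a$ were two-sided. By (2.1), all curves of $\varphi\Delta\setminus\varphi\sigma$ would then be separating. They cut $S\setminus\varphi\sigma$ into pairs of pants, so every component of $S\setminus\varphi\sigma$ would be planar. This is a contradiction, so $\varphi a$ is one-sided.

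The one-sided curves of $\varphi\Delta$ are therefore exactly those of $\varphi A$. By (2.1), $S$ has genus $g$ and $\varphi A$ is a cut system. Its complement is connected, so it equals $U$. Hence $S\cong N_{g,n}$, and we may regard $h$ as a homeomorphism $\Sigma_A\to\Sigma_{\varphi A}$.

**Step 3: the crosscaps.** Fix $a\in A$ again. The curve $\varphi y_0$ intersects $\varphi a$. Otherwise all the $\varphi y_i$ would lie in the planar surface $U$, contrary to Lemma 4.4. Since $b_{\pm1}$ are adjacent to $y_0$, it follows that
$$\varphi b_{\pm1}\ne\varphi a.$$

Index $J$ so that $a=p_1$, and let $b=a^{s_1}$, which is one of $b_{\pm1}$. The curve $b$ is adjacent to all of $\Delta\setminus\{a\}$. Since $\varphi\Delta$ is a maximal clique and $\varphi b\ne\varphi a$, the curve $\varphi b$ intersects $\varphi a$.

The curve $b$ is also adjacent to $x_3,\dots,x_{m-1}$. So $\varphi b$ misses $Z=hx_3\cup\dots\cup hx_{m-1}$. As $m\geq 5$, this chain has at least two curves. Each of the points $h(p_3),\dots,h(p_m)$ therefore lies in a complementary disc of $Z$ containing no other marked point.

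Suppose the marked point $\varphi a$ were one of these points. In $S$, the curve $\varphi a$ would then be the core of a Möbius band component of $S\setminus Z$. The curve $\varphi b$ meets $\varphi a$ and misses $Z$, so it would lie in this band and equal $\varphi a$. This is a contradiction.

Thus the marked point $\varphi a$ is $h(p_1)$ or $h(p_2)$. The same argument with $a^{s_m}$ shows that it is $h(p_m)$ or $h(p_1)$. So $h(a)=\varphi a$.

This holds for every $a\in A$, so $h$ lifts to a homeomorphism $N\to S$. Replacing $\varphi$ by $h^{-1}\varphi$, we may assume that $S=N$ and that $\varphi$ fixes $A$ pointwise, every $x_j$, and one pair $z_j^\pm$.

With $a$ and $b$ as above, $\varphi b$ intersects $a$ and misses $x_1$ and $\sigma$. So it lies in the copy of $N_{1,2}$ that defines $b$, and $\varphi b=b$. The same applies to $a^{s_m}$. Thus $\varphi$ fixes all the flips in $Y$.

**Step 4: the rest of $X$.** We claim the following for each pair $(A_i,J_i)$. If $\varphi$ fixes the curves of $A_i$, all side curves of $J_i$, and one pair of curves $z_j^\pm$ of $J_i$, then it fixes $X(A_i,J_i)$ pointwise.

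Each interval curve is a side curve or is determined by $A_i$ and side curves, as at the end of the proof of Lemma 3.1. So all interval curves are fixed, by (2.2). For each set $T$ of five sides, $\varphi$ therefore fixes $\kappa_T$ and the five interval curves of $\Pi(W_T)$. By Lemma 4.2, it acts on $\Pi(W_T)$ as the identity or as the reflection.

If two such sets $T$ share four sides, the same alternative holds for both, since they share the two curves crossing those four sides. Any two five-element sets are connected by such moves. For some $T$ the identity occurs, because a pair $z_j^\pm$ is fixed. This proves the claim.

The claim shows that $\varphi$ fixes $X(A,J)$ pointwise. Now fix $a\in A$. By (3.1) and (3.2), with $\sigma$ added to the determining sets, $\varphi$ fixes $y_0$ and then every $b_i$. The side curves of $J_i$ are the $y_j$ with $j\neq i$ and two more, which are determined by $A_i$ and some of these $y_j$ as in Lemma 3.1(a). So they are all fixed.

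Finally, $J_i$ and $J_{i+1}$ share the pair of diagonal curves lying in a neighbourhood of $t_{i+2}\cup t_{i+3}$. By the claim and induction on $i$, $\varphi$ fixes every $X(A_i,J_i)$ pointwise.

The original morphism therefore agrees with $h$ on $X$. By (2.2), any extension of it to $X^r$ agrees with $h$ on $X^r$. This proves Theorem B(2). Since $X$ is a seed, Theorem A follows. ∎

## 5. Proof of Theorem C

### The case $g+n\le3$

For $(g,n)=(1,2),(2,0),(2,1)$, the graph has an isolated vertex and at least one other vertex, by (F1). Send the former to the latter and fix everything else.

For $N_{3,0}$, identify mod 2 homology with $\mathbb F_2^3$, so that the intersection form is the dot product. Since $\chi=-1$, there are no essential separating curves, and two disjoint homologous curves bound an annulus. So adjacent vertices have distinct, non-zero, orthogonal classes. None of the three sets
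$$\{100,110,101\},\qquad\{010,011\},\qquad\{001,111\}$$
contains two distinct orthogonal vectors. They therefore give a proper 3-colouring of the infinite graph $\mathcal C(N_{3,0})$. Sending the three colours to the three curves of a cut system gives a non-injective endomorphism.

### The case $g+n=4$

We fold the graph along a reflection of Teichmüller space. Choose a cut system $A$ and a polygon $J$ as in Section 2, now with four sides.

Cut along $A$, the surface is the double of a disc along the sides of $J$. One recovers $N$ by identifying antipodal points on $g$ boundary circles. Exchanging the two halves of the double therefore defines an involution $\rho$ of $N$. It fixes the sides of $J$ and one further point on each curve of $A$. The quotient $N/\rho$ is a closed disc with $n$ boundary points removed and $g$ interior branch points. The involution exchanges the distinct curves $z_1^+$ and $z_1^-$.

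**Claim.** *If $\rho c\ne c$, then $i(c,\rho c)>0$.*

Choose a $\rho$-invariant hyperbolic metric, and suppose that the geodesics $c$ and $\rho c$ are disjoint. Then $c$ misses the fixed set of $\rho$ and projects homeomorphically to a circle in the interior of $N/\rho$. This circle bounds a disc $D$. Because the circle lifts, $D$ contains an even number of branch points.

* If $D$ contains none, then $c$ bounds a disc.
* If $D$ contains two, its preimage is an annulus between $c$ and $\rho c$.
* If $D$ contains four, then $n=0$, and the preimage of the complement of $D$ is such an annulus.

Each case is impossible, which proves the claim.

The Teichmüller space $\mathcal T$ of $N$ has Fenchel–Nielsen coordinates for every pants decomposition. They consist of a length for each curve and a twist for each two-sided curve; see [PP]. The decomposition $A\cup\{x_1\}$ has exactly one twist coordinate $\theta$.

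The involution $\rho$ preserves each curve, each puncture and each pair of pants of this decomposition, and it reverses the orientation near $x_1$. If the twist is measured from the $\rho$-symmetric gluing, then $\rho$ fixes the lengths and sends $\theta$ to $-\theta$.

For each curve $c$, let $\mathcal T_c\subset\mathcal T$ be the set where $c$ has length less than $\varepsilon$. For small $\varepsilon$, the collar lemma in the orientation double cover shows that $\mathcal T_c\cap\mathcal T_d=\emptyset$ whenever $i(c,d)>0$. Fenchel–Nielsen coordinates show that each $\mathcal T_c$ is connected, and that $\mathcal T_c\cap\mathcal T_d\ne\emptyset$ whenever $c$ and $d$ are adjacent.

Suppose $\rho c\ne c$. By the claim, $\mathcal T_c$ is disjoint from $\rho\mathcal T_c=\mathcal T_{\rho c}$. So it misses the fixed set $\{\theta=0\}$, and $\theta$ has a constant sign $s(c)=\pm1$ on it. If $\rho c=c$, put $s(c)=0$. Then $s(\rho c)=-s(c)$, and adjacent curves never have opposite non-zero signs. Define
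$$\varphi(c)=\begin{cases}c&\text{if }s(c)\ge0,\\ \rho c&\text{if }s(c)\le0.\end{cases}$$
On each edge, $\varphi$ agrees with the identity or with $\rho$, so it is a morphism. It identifies $z_1^+$ and $z_1^-$, so it is not injective. ∎
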